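\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\source}{\mathsf{s}}
\newcommand{\range}{\mathsf{r}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{cr}

\begin{document}
\title[The topological rank of $\mathcal S$-adic subshifts]{An exact formula and optimal bounds for the topological rank of $\mathcal S$-adic subshifts}
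\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donoso, Durand, Maass and Petite bounded the topological rank of a minimal subshift in terms of the alphabet rank of an $\cS$-adic representation, and in terms of $\delta=\liminf (p(n+1)-p(n))$, where $p$ is the complexity function.
We replace the first bound by an equality: the topological rank is the least branching number of an everywhere growing directive sequence generating the subshift. Properness, recognizability and bounded alphabets are not assumed.
We lower the second bound, which is superexponential in $\delta$, to $2\delta$, and show that this is optimal for every $\delta$.
We also prove that an infinite minimal subshift with alphabet rank $K$ and topological rank $r$ exists if and only if $2\le K\le r\le K^2$.
As an application, the topological rank of a primitive substitution subshift is computable.
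\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Herman, Putnam and Skau \cite{HPS}, every minimal Cantor system can be described by a nested sequence of Kakutani-Rohlin partitions, or equivalently by an ordered Bratteli diagram. The least number of towers per level in such a description is the \emph{topological rank} of the system, denoted here by $\rk$. Systems of finite rank are odometers or subshifts \cite{DM}, and the rank bounds the number of ergodic measures and the rational rank of the dimension group. Its value is nevertheless hard to determine, since the definition involves all the representations of the system.

Subshifts are more often given by a sequence of morphisms, or known through their complexity function $p_X$. Donoso, Durand, Maass and Petite related both kinds of data to the topological rank. Their main theorem \cite[Theorem 4.1]{DDMP} represents expansive systems of finite rank as $\cS$-adic subshifts with bounded alphabets. It also shows that a primitive $\cS$-adic subshift of alphabet rank $K$ is a factor of a system of rank at most $K^2$. Golestani and Hosseini \cite{GH} then proved that passing to a factor at most triples the rank, and Espinoza \cite{Esp1} that it does not increase it. Thus $\rk(X)\le K^2$, and $\rk(X)\le K$ if the morphisms are proper \cite{Esp1}. For an infinite minimal subshift on an alphabet $\cA$, it is shown in \cite[Theorem 5.5]{DDMP} that
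\begin{equation}\label{eq:old}
\rk(X)\le (1+|\cA|^2\delta^2)^{2(\delta+2)},\quad\text{where }\ \delta=\liminf_{n\to+\infty}\bigl(p_X(n+1)-p_X(n)\bigr).
\end{equation}
Espinoza's structure theorem \cite{Esp2} gives another proof that the rank is finite when the complexity is non-superlinear. Linear bounds in terms of the complexity exist for the measure-theoretic rank \cite{Fer} and for the topological multiplicity \cite{BuS}. To our knowledge none was available for the topological rank, and it was not known whether the value $K^2$ can occur.

Our main result (Theorem \ref{theo:main}) computes the rank exactly. At each level of a directive sequence, count the words of length two whose first letter is right special, and call the lower limit of these counts the \emph{branching number} of the sequence. It never exceeds the square of the alphabet rank, and it can be finite for unbounded alphabets. We prove that $\rk(X)$ is the least branching number of an everywhere growing directive sequence generating $X$. The same argument replaces \eqref{eq:old} by
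\[
\rk(X)\le 2\delta .
\]
We then show that equality holds here for some substitution subshift, whatever the value of $\delta$, and we find all the possible pairs formed by the alphabet rank and the topological rank (Theorem \ref{theo:sharp}). For instance, the subshift of the two-letter substitution
\begin{equation}\label{eq:four}
0\mapsto 0\,1^3\,0^7\,1^3\,0^2,\qquad 1\mapsto 1\,0^3\,1^7\,0^3\,1^2
\end{equation}
has $\delta=2$ and rank $4$. By contrast, Durand and Leroy \cite{DL} showed that the rank is at most $3$ if $p_X(n+1)-p_X(n)\le2$ for \emph{all} large $n$. Finally, we give an algorithm computing the topological rank of a primitive substitution subshift (Theorem \ref{theo:algo}). This answers the part of \cite[Question 8.1]{DDMP} that concerns the topological rank of these systems.

All these results come from one characterization (Theorem \ref{theo:cr}): a system has rank at most $r$ if and only if each of its subshift factors can be tiled by $r$ words. The words may be short, and the tilings need be neither unique nor nested. The closest earlier criteria are the one by long recognizable words in \cite[Section 4.1]{DDMP}, which loses a square, and the one by non-nested tower partitions of Gao and Li \cite[Section 3]{GL}. Our proof rests on the defect theorem of Karhum\"aki, Ma\v nuch and Plandowski \cite{KMP}. The idea of gaining recognizability by shrinking alphabets is already used in \cite{Esp1} and \cite{BPR}. Cutting sequences at their right special words is classical \cite{Bos,Fer}.

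\subsection{Organization}
Section \ref{sec:basics} fixes the notation. The characterization by tilings is proved in Section \ref{sec:cr} and the main theorem in Section \ref{sec:main}. Section \ref{sec:sharp} contains the examples showing optimality, and Section \ref{sec:algo} the algorithm. These two sections are independent of each other. Some remaining questions are collected in Section \ref{sec:final}.

\section{Background in topological and symbolic dynamics}\label{sec:basics}

\subsection{Subshifts and complexity}
Alphabets are finite. A \emph{subshift} is a non-empty closed set $X\subseteq\cA^\Z$ with $SX=X$, where $S$ is the shift. We write $\cL(X)$ for its language, $\cL_n(X)$ for the set of words of length $n$ in it, and $p_X(n)=|\cL_n(X)|$. A word $w$ is \emph{right special} if $wa\in\cL(X)$ for at least two letters $a$, and $\mathcal{RS}_n(X)$ is the set of such words of length $n$. We put
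\[
\Delta_X(n)=p_X(n+1)-p_X(n)=\sum_{w\in\mathcal{RS}_n(X)}\bigl(|\{a: wa\in\cL(X)\}|-1\bigr)
\]
and $\delta(X)=\liminf_n\Delta_X(n)$.

For $m\ge1$ and $x\in\cA^\Z$, let $x^{[m]}$ be the sequence whose $i$-th letter is the word $x_{[i,i+m)}$. The subshift $X^{[m]}=\{x^{[m]}:x\in X\}$ is conjugate to $X$.

\subsection{Morphisms and $\cS$-adic subshifts}
Morphisms are non-erasing unless we say otherwise. For $\tau\colon\cA^*\to\cB^*$, let $\|\tau\|$ and $\langle\tau\rangle$ be the largest and smallest lengths of the words $\tau(a)$, $a\in\cA$.

A \emph{centered $\tau$-representation} of $x\in\cB^\Z$ is a pair $(k,y)$ with $y\in\cA^\Z$, $x=S^k\tau(y)$ and $0\le k<|\tau(y_0)|$. It cuts $x$ into the \emph{blocks} $\tau(y_i)$. The \emph{place} of a position of $x$ is its index within its block, counted from $0$. The morphism is \emph{recognizable} in a subshift $Y\subseteq\cA^\Z$ if no point has two centered $\tau$-representations with $y\in Y$.

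Let $\btau=(\tau_n\colon\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$ be a \emph{directive sequence} and write $\tau_{[n,N)}=\tau_n\circ\dots\circ\tau_{N-1}$. Its $n$-th level $X_{\btau}^{(n)}$ consists of the points of $\cA_n^\Z$ each of whose factors occurs in some $\tau_{[n,N)}(a)$, with $N>n$ and $a\in\cA_N$. The sequence \emph{generates} $X_{\btau}=X^{(0)}_{\btau}$. It is \emph{everywhere growing} if $\langle\tau_{[0,n)}\rangle\to+\infty$. In that case all levels are non-empty, and $\tau_{[0,n)}$ maps $X^{(n)}_{\btau}$ into $X_{\btau}$. It is \emph{primitive} if for each $n$ there is $N>n$ such that every $\tau_{[n,N)}(a)$ contains every letter of $\cA_n$. If a primitive sequence generates a subshift, then the subshift is minimal and the sequence is everywhere growing. For the constant sequence given by a substitution $\sigma$ we write $X_\sigma$.

The \emph{alphabet rank} of $\btau$ is $AR(\btau)=\liminf_n|\cA_n|$. The alphabet rank $AR(X)$ of a minimal subshift is, in this paper, the least alphabet rank of a primitive sequence generating it.

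\subsection{Kakutani-Rohlin partitions and topological rank}
Let $T$ be a minimal homeomorphism of a Cantor set, or of a finite set, $X$. A \emph{clopen Kakutani-Rohlin (CKR) partition} with $d$ towers is a partition of $X$ into non-empty clopen sets of the form
\[
\cT=\{T^jB_k: 1\le k\le d,\ 0\le j<h_k\}.
\]
Its \emph{base} is $B(\cT)=\bigcup_kB_k$. Any non-empty clopen set is the base of a CKR partition refining a prescribed finite clopen partition \cite[Lemma 4.1]{HPS}.

A sequence $(\cT_n)$ of CKR partitions is \emph{nested} if each one refines the preceding one, the bases decrease to a single point, and the atoms generate the topology. The \emph{topological rank} $\rk(X,T)\in\{1,2,\dots,+\infty\}$ of a minimal Cantor system is the least $r$ for which there is a nested sequence with at most $r$ towers at each level. This agrees with the definition by Bratteli-Vershik representations; see \cite{HPS} and \cite[Section 2.3]{DDMP}. For subshifts we write $\rk(X)$.

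\section{Combinatorial rank and Kakutani-Rohlin partitions}\label{sec:cr}

In this section we express the topological rank in terms of tilings by words.

\subsection{Tilings of a minimal subshift}
A finite set $\cW$ of non-empty words \emph{tiles} $x\in\cA^\Z$ if there is an increasing sequence of integers $(n_i)_{i\in\Z}$ with $x_{[n_i,n_{i+1})}\in\cW$ for all $i$. By compactness, this holds if and only if every factor of $x$ occurs in a word of $\cW^*$. So if $\cW$ tiles one point of a minimal subshift $X$, it tiles all of them, and we say that $\cW$ tiles $X$.

\begin{defi}
The \emph{combinatorial rank} $\crk(X)$ of a minimal subshift $X$ is the least cardinality of a set of words tiling $X$.
\end{defi}

This is a two-sided version of the rank of an infinite word studied in \cite{BS}. It equals $1$ exactly when $X$ is finite. It is not a conjugacy invariant, but it behaves well under morphisms, including erasing ones.

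\begin{lem}\label{lem:mono}
Let $X$ be a minimal subshift, $y$ a sequence tiled by $k$ words and $\varphi$ a possibly erasing morphism. If $\varphi(y)$ is two-sided infinite and lies in $X$, then $\crk(X)\le k$.
\end{lem}

\begin{proof}
The non-empty images of the $k$ words tile $\varphi(y)$.
\end{proof}

In particular $\crk(X^{[m]})$ is non-decreasing in $m$, and $\crk(X)\le AR(X)$.

Following \cite{ER}, a morphism $\tau\colon\cA^*\to\cC^*$ is \emph{elementary} if $|\cB|\ge|\cA|$ whenever $\tau=\alpha\circ\beta$ with possibly erasing morphisms $\beta\colon\cA^*\to\cB^*$ and $\alpha\colon\cB^*\to\cC^*$. We use the following defect theorem.

\begin{theo}[{\cite{KMP}; see \cite[Section 4]{BPR} for this formulation}]\label{theo:defect}
If $\tau\colon\cA^*\to\cC^*$ is elementary, then every aperiodic point of $\cC^\Z$ has at most one centered $\tau$-representation $(k,y)$ with $y\in\cA^\Z$.
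\end{theo}

\begin{lem}\label{lem:towers}
Every minimal subshift $Y$ has a CKR partition with $\crk(Y)$ towers such that the coordinate $y_0$ is constant on each atom.
\end{lem}

\begin{proof}
If $Y$ is finite, take one tower over a point. Suppose $Y$ is infinite. Let $\cW$ tile $Y$, with $|\cW|=\crk(Y)$, and let $\tau$ be a bijection from an alphabet $\cA$ onto $\cW$. If $\tau=\alpha\circ\beta$, then the non-empty images of the letters under $\alpha$ tile $Y$. Hence $\tau$ is elementary.

For $a\in\cA$ put $B_a=Y\cap\tau(\{z\in\cA^\Z:z_0=a\})$. This set is closed, and it is non-empty because no proper subset of $\cW$ tiles $Y$. The sets $S^jB_a$, with $a\in\cA$ and $0\le j<|\tau(a)|$, cover $Y$. Since $Y$ has no periodic point, they are pairwise disjoint by Theorem \ref{theo:defect}. So they are clopen and form the required partition.
\end{proof}

\subsection{A characterization of the topological rank}

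\begin{theo}\label{theo:cr}
For every minimal Cantor system $(X,T)$,
\[
\rk(X,T)=\sup\{\crk(Y): Y\text{ is a subshift factor of }(X,T)\}.
\]
If $X$ is an infinite minimal subshift, then $\rk(X)=\lim_{m\to+\infty}\crk(X^{[m]})$.
\end{theo}

\begin{proof}
The subshift factors are the codings $X_\cP$ of the orbits by finite clopen partitions $\cP$. In a nested sequence, some partition refines $\cP$, and the $\cP$-names of its towers tile $X_\cP$. So the supremum, which we call $r$, is at most $\rk(X,T)$. For the other inequality we may assume that $r$ is finite.

\smallskip
\textbf{Claim.} Every CKR partition $\cQ$ is refined by a CKR partition $\cT$ with at most $r$ towers and with $B(\cT)\subseteq B(\cQ)$.
\smallskip

Let $U=B(\cQ)$ and let $T_U$ be the first return map to $U$, which is minimal. Coding its orbits by the bases of the towers of $\cQ$ gives a factor map $\pi$ from $(U,T_U)$ onto a minimal subshift $Y$. The morphism that keeps the atoms of $\cQ$ contained in $U$ and erases the others sends points of $X_\cQ$ to points of $Y$. By Lemma \ref{lem:mono}, $\crk(Y)\le\crk(X_\cQ)\le r$.

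Pull back by $\pi$ the partition of $Y$ given by Lemma \ref{lem:towers}. We get a CKR partition $\{T_U^jB_k\}$ of $(U,T_U)$ with at most $r$ towers. Each atom $T_U^jB_k$ lies in the base of one tower of $\cQ$, say of height $h_{j,k}$, and on this atom $T_U=T^{h_{j,k}}$. Therefore the sets $T^iT_U^jB_k$, $0\le i<h_{j,k}$, form a CKR partition of $(X,T)$ with tower bases $B_k$. It refines $\cQ$, which proves the claim.

Now let $\cT_0=\{X\}$. Given $\cT_{n-1}$, choose a CKR partition $\cQ$ refining it, with $B(\cQ)\subseteq B(\cT_{n-1})$, such that $B(\cQ)$ and all the atoms of $\cQ$ have diameter less than $1/n$. Let $\cT_n$ be given by the claim. The sequence $(\cT_n)$ is nested, so $\rk(X,T)\le r$.

If $X$ is a subshift, then by the Curtis-Hedlund-Lyndon theorem each subshift factor is a letter-to-letter image of some $X^{[m]}$. The last assertion follows from Lemma \ref{lem:mono}.
\end{proof}

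Since a factor of a factor is a factor, Theorem \ref{theo:cr} also gives a short proof of Espinoza's result \cite{Esp1} that the rank does not increase under factor maps.

\section{From branching numbers to the topological rank and back}\label{sec:main}

The \emph{branching number} of a subshift $Y$ and that of an everywhere growing directive sequence $\btau$ are
\[
b(Y)=|\{aa'\in\cL_2(Y): a\in\mathcal{RS}_1(Y)\}|,\qquad b(\btau)=\liminf_{n\to+\infty}b(X^{(n)}_{\btau}).
\]
Clearly $b(\btau)\le AR(\btau)^2$. We can now state the main theorem.

\begin{theo}\label{theo:main}
Let $X$ be an infinite minimal subshift.
\begin{enumerate}
\item We have
\[
\rk(X)=\min\{b(\btau):\btau\text{ is everywhere growing and }X_{\btau}=X\},
\]
and the minimum is attained by a primitive sequence.
\item We have
\[
\rk(X)\le\liminf_{n\to+\infty}\bigl(\Delta_X(n)+|\mathcal{RS}_n(X)|\bigr)\le2\delta(X)\le 2\liminf_{n\to+\infty}\frac{p_X(n)}{n}.
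\]
\end{enumerate}
\end{theo}

\subsection{Two combinatorial lemmas}

\begin{lem}\label{lem:branch}
Let $Y\subseteq\cA^\Z$ be a subshift without periodic points. For every $y\in Y$, the sequence $y^{[2]}$ is tiled by at most $b(Y)$ words.
\end{lem}

\begin{proof}
A letter that is not right special determines the next letter. If $|\cA|+1$ consecutive letters of $y$ were not right special, two of them would be equal and $y$ would be periodic from there on. Then $Y$ would contain a periodic point. So right special letters occur in $y$ with bounded gaps.

If $i<j$ are consecutive positions of right special letters, then $y_iy_{i+1}$ determines $y_{[i,j]}$, and hence $y^{[2]}_{[i,j)}$. There are thus at most $b(Y)$ words of this form, and they tile $y^{[2]}$.
\end{proof}

\begin{lem}\label{lem:blocks}
Let $X$ be a minimal subshift, $\tau$ a morphism with $\langle\tau\rangle\ge m$, and $y$ a sequence with $\tau(y)\in X$. If $y^{[2]}$ is tiled by $k$ words, then $\crk(X^{[m]})\le k$.
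\end{lem}

\begin{proof}
Let $\varphi$ send the two-letter word $aa'$, seen as a letter, to the list of the first $|\tau(a)|$ factors of length $m$ of $\tau(aa')$. Then $\varphi(y^{[2]})=\tau(y)^{[m]}$, and Lemma \ref{lem:mono} applies.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\subsubsection{The bound by the branching number}
Let $\btau$ be everywhere growing with $X_{\btau}=X$, and fix $m\ge1$. No level $X^{(n)}_{\btau}$ has a periodic point, because $\tau_{[0,n)}$ maps it into $X$. For all large $n$ we have $\langle\tau_{[0,n)}\rangle\ge m$, so Lemmas \ref{lem:branch} and \ref{lem:blocks} give $\crk(X^{[m]})\le b(X^{(n)}_{\btau})$. Hence $\crk(X^{[m]})\le b(\btau)$ for all $m$. By Theorem \ref{theo:cr}, $\rk(X)\le b(\btau)$.

\subsubsection{A sequence attaining the minimum}
We start from the usual sequence of morphisms read on a Bratteli diagram. Take a nested sequence $(\cT_n)_{n\ge1}$ with at most $\rk(X)$ towers per level, and let $\cA_n$ be the set of towers of $\cT_n$. The bases shrink to a point, so the heights tend to infinity. After passing to a subsequence we may assume the following:
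\begin{itemize}
\item the coordinate $x_0$ is constant on each atom of $\cT_1$;
\item the set $B(\cT_{n+1})$ lies in a single atom of $\cT_n$;
\item each tower of $\cT_{n+1}$ crosses each tower of $\cT_n$ at least twice.
\end{itemize}
Let $\tau_0$ send each tower of $\cT_1$ to its name in $\cL(X)$. For $n\ge1$, let $\tau_n$ send each tower of $\cT_{n+1}$ to the list of towers of $\cT_n$ that it crosses. Then $\btau$ is primitive and generates $X$. For $n\ge 1$ we can write $\tau_n(a)=c_nw_{n,a}$, where the letter $c_n$ does not depend on $a$ and $w_{n,a}$ is non-empty.

For $n\ge1$ put $\cB_n=\cA_{n+1}\sqcup\{\#\}$, and define $\alpha_n\colon\cA_{n+1}^*\to\cB_n^*$ and $\beta_n\colon\cB_n^*\to\cA_n^*$ by
\[
\alpha_n(a)=\#a,\qquad\beta_n(\#)=c_n,\qquad\beta_n(a)=w_{n,a}.
\]
Then $\tau_n=\beta_n\alpha_n$. Set $\sigma_0=\tau_0\beta_1$ and $\sigma_n=\alpha_n\beta_{n+1}$ for $n\ge1$. We have
\[
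\sigma_{[0,N)}=\tau_{[0,N)}\beta_N\quad\text{and}\quad\sigma_{[n,N)}=\alpha_n\tau_{[n+1,N)}\beta_N\quad(1\le n<N),
\]
so $\bsigma$ is primitive and generates $X$. In $X^{(n)}_{\bsigma}$, $n\ge 1$, the letter $\#$ alternates with letters of $\cA_{n+1}$. Only $\#$ can be right special, so $b(X^{(n)}_{\bsigma})\le|\cA_{n+1}|\le\rk(X)$. This proves (1).

\subsubsection{The bound by the complexity}
The right special letters of $X^{[n]}$ are the words of $\mathcal{RS}_n(X)$, and $(X^{[n]})^{[2]}$ is $X^{[n+1]}$ up to renaming letters. Lemma \ref{lem:branch} therefore gives
\[
\crk(X^{[n+1]})\le b(X^{[n]})=\Delta_X(n)+|\mathcal{RS}_n(X)|\le2\Delta_X(n).
\]
The left-hand side tends to $\rk(X)$ by Theorem \ref{theo:cr}. The last inequality in (2) follows by summing the differences $\Delta_X(n)$. \qed

\subsection{First consequences}
The sequence $\btau$ read on the towers has alphabet rank at most $\rk(X)$. We thus recover the known inequalities
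\begin{equation}\label{eq:chain}
2\le AR(X)\le\rk(X)\le AR(X)^2
\end{equation}
for infinite minimal subshifts. For substitutions, the limit in Theorem \ref{theo:cr} is reached at $m=2$.

\begin{cor}\label{cor:subst}
If $\sigma$ is a primitive substitution and $X_\sigma$ is infinite, then $\rk(X_\sigma)=\crk(X_\sigma^{[2]})$.
\end{cor}

\begin{proof}
Lemma \ref{lem:blocks}, applied to a large power of $\sigma$, gives $\crk(X_\sigma^{[m]})\le\crk(X_\sigma^{[2]})$ for every $m$.
\end{proof}

Recall that $X_\sigma^{[2]}$ is itself the subshift of a primitive substitution, namely the one sending $aa'\in\cL_2(X_\sigma)$ to the list of the first $|\sigma(a)|$ factors of length two of $\sigma(aa')$ \cite[Section 5.4]{Que}.

\begin{exam}\label{ex:TM}
Let $X$ be the Prouhet-Thue-Morse subshift. Cutting before each $0$ shows that $X^{[2]}$ is tiled by the three words that code $00$, $010$ and $0110$. As $X$ is overlap-free \cite{Lot}, $X^{[2]}$ is square-free. Any product of four words taken from a two-element set contains a square, so two words do not suffice. Hence $\rk(X)=\crk(X^{[2]})=3$, in agreement with \cite[Section 7]{DDMP}.
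\end{exam}

\section{Substitution subshifts attaining the bounds}\label{sec:sharp}

We now show that nothing can be added to \eqref{eq:chain}, and that the bound $2\delta$ cannot be lowered.

\begin{theo}\label{theo:sharp}
\leavevmode
\begin{enumerate}
\item Let $K$ and $r$ be integers. There is an infinite minimal subshift $X$ with $AR(X)=K$ and $\rk(X)=r$ if and only if $2\le K\le r\le K^2$.
\item For every integer $d\ge1$ there is an infinite minimal subshift $X$ with $\delta(X)=d$ and $\rk(X)=2d$.
\end{enumerate}
In both cases $X$ can be taken to be a primitive substitution subshift.
\end{theo}

The lower bounds come from a finite family of points such that no word can cover the origin in two of them. This adapts the fooling set method of automata theory \cite{GS}.

\subsection{A substitution attached to a graph}
Let $G=(V,E)$ be a finite strongly connected directed graph, possibly with parallel edges, with source and range maps $\source$ and $\range$. Assume that $|V|\ge2$ and that each vertex $a$ carries exactly one loop $\ell_a$. The other edges are called \emph{arcs}.

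For each $a\in V$ choose a closed walk $f_0f_1\cdots f_n$ starting at $a$ that uses all the arcs and no loop. Put
\[
u_a=f_0\,\ell_{\source(f_1)}^2f_1\,\ell_{\source(f_2)}^2f_2\cdots\ell_{\source(f_n)}^2f_n,\qquad\gamma_a=u_a\,\ell_a^6\,u_a\,\ell_a,
\]
and define a substitution on $E$ by
\[
\theta(e)=\gamma_{\source(e)}\,e .
\]
It maps walks to walks, and each $\theta(e)$ contains every edge. So $\theta$ is primitive and $Z=X_\theta$ consists of two-sided walks. We call $\source(e)$ the source of the block $\theta(e)$. The following properties of $\theta(y)$, for $y\in Z$, are read off the definition.
\begin{itemize}
\item[(S1)] Two consecutive arcs are the last letter of a block and the first letter of the next block.
\item[(S2)] A factor $\ell_a^3f$, with $f$ an arc, starts at place $|u_a|+3$ of a block with source $a$.
\end{itemize}

For $e\in E$ with source $a$, let $j_e=|\gamma_a|$ if $e$ is an arc and $j_e=|u_a|+3$ if $e$ is a loop. The letter at place $j_e$ of $\theta(e)$ is $e$, so $S^{j_e}\circ\theta$ maps $\{y\in Z:y_0=e\}$ into itself. If two points of this set agree on $[-i,i]$, their images agree on $[-i-1,i+1]$. Indeed $j_e\ge1$, and the block $\theta(y_i)$ is always followed by $\gamma_{\range(y_i)}$. The map is therefore a contraction, and there is a point $y^e\in Z$ with
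\begin{equation}\label{eq:fixed}
y^e_0=e\quad\text{and}\quad y^e=S^{j_e}\theta(y^e).
\end{equation}
In all cases $y^e_{-1}$ is a loop. If $e$ is an arc, then $y^e_{-2}$ and $y^e_1$ are arcs. If $e$ is a loop, then $y^e_{[0,3)}=e^3$ and $y^e_3$ is an arc.

\begin{lem}\label{lem:fool}
Let $e,f\in E$ and $t\ge1$ satisfy $y^e_{[0,t)}=y^f_{[-t,0)}$. If $f$ is an arc, assume also that $y^e_t=f$. Then $e=f$.
\end{lem}

\begin{proof}
We use induction on $t$. Write $w=y^e_{[0,t)}$.

Suppose first that $e$ is a loop and $t\le3$. Then $w=e^t$, so $\source(f)=\source(e)$. If $f$ were an arc, the condition $y^e_t=f$ would force $t=3$, which is impossible as $y^f_{-2}$ is an arc. So $f$ is a loop and $f=e$.

In the remaining cases, either $e$ is a loop and $t\ge4$, or $e$ is an arc. In the latter case $t\ge2$, because $y^f_{-1}$ is a loop. Thus $w$ begins with one of the words described in (S1) and (S2). Cut $y^e$ and $y^f$ into blocks according to \eqref{eq:fixed}. In the two occurrences of $w$, the first letter has the same place in blocks with the same source.

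The source of a block determines its length. Its last letter then determines the block itself and the source of the next one. Reading $w$ from left to right, we see that the blocks ending inside $w$ are the same in both occurrences and end at the same positions. Let $t'$ be their number. By \eqref{eq:fixed},
\[
y^e_{[0,t')}=y^f_{[-t',0)} .
\]
Moreover, position $t$ of $y^e$ has place $j_f$ in the block $\theta(y^e_{t'})$, and this block has source $\source(f)$. If $f$ is an arc, then $j_f$ is the last place, so $y^e_{t'}=y^e_t=f$.

Since $t\ge2$ and blocks have length at least two, $t'<t$. If $t'\ge1$, the induction hypothesis gives $e=f$. If $t'=0$, then position $0$ of $y^e$ does not end a block, so $e$ is a loop, and $\source(e)=\source(f)$. The edge $f$ is not an arc, since it would then equal $y^e_0=e$. Hence $f=e$.
\end{proof}

To prescribe the alphabet rank we recode $Z$. Let $F$ be a set of arcs such that no two distinct edges outside $F$ have the same source and the same range. Define $\pi\colon E\to V\sqcup F$ by $\pi(e)=e$ for $e\in F$ and $\pi(e)=\source(e)$ otherwise. In a walk $y$, the letters $\pi(y_i)$ and $\pi(y_{i+1})$ determine $y_i$, so $\pi(Z)$ is conjugate to $Z$. The formula
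\[
\sigma(\pi(e))=\pi(\gamma_{\source(e)})\,\pi(e)
\]
defines a primitive substitution on $V\sqcup F$ with $\sigma\pi=\pi\theta$. Hence $X_\sigma=\pi(Z)$.

\begin{prop}\label{prop:graph}
The subshift $X_\sigma$ is infinite, $AR(X_\sigma)=|V|+|F|$ and $\rk(X_\sigma)=|E|$.
\end{prop}

\begin{proof}
Let $E'$ consist of the loops and the arcs of $F$, so that $\pi$ is injective on $E'$. Let $\cW$ tile $X_\sigma$. For each $e\in E'$ choose a tiling of $\pi(y^e)$. Let $w_e\in\cW$ be the word covering position $0$, and let $i_e$ be the index of that position in $w_e$.

Suppose that $w_e=w_f$, with $t=i_f-i_e\ge0$. Then
\[
\pi(y^e)_{[0,t]}=\pi(y^f)_{[-t,0]}.
\]
If $t=0$, then $\pi(e)=\pi(f)$ and $e=f$. If $t\ge1$, we get $y^e_{[0,t)}=y^f_{[-t,0)}$. If in addition $f$ is an arc, then $f\in F$ and so $y^e_t=f$. Lemma \ref{lem:fool} again gives $e=f$. Hence $|\cW|\ge|E'|$, and
\[
|V|+|F|\le\crk(X_\sigma)\le AR(X_\sigma)\le|V|+|F| .
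\]
In particular $X_\sigma$ is infinite.

When $F$ is the set of all arcs, $\pi$ is a bijection, so $\rk(Z)\ge\crk(Z)=|E|$. On the other hand, the letter following a block $\theta(e)$ depends only on $e$, so $Z^{[2]}$ is tiled by $|E|$ words. By Corollary \ref{cor:subst}, $\rk(Z)=|E|$. Finally, $X_\sigma$ is conjugate to $Z$ for every admissible $F$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:sharp}}

\subsubsection{The pairs of ranks}
The condition is necessary by \eqref{eq:chain}. Conversely, let $2\le K\le r\le K^2$.

If $r\ge2K$, take a graph with $K$ vertices and $r$ edges, without parallel edges, containing all the loops and a cycle through all the vertices. Apply Proposition \ref{prop:graph} with $F=\emptyset$.

If $4\le r<2K$, put $v=\lfloor r/2\rfloor$, so that $2\le v<K$. Take a cycle on $v$ vertices with a loop at each vertex, and double one arc if $r$ is odd. This graph has $r$ edges, of which $r-v\ge K-v\ge 1$ are arcs. Apply Proposition \ref{prop:graph} to a set $F$ of $K-v$ arcs that contains the added arc, if there is one.

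For $r=3$, let $X$ be as in Example \ref{ex:TM}. Then $AR(X)=2$, while $3=\crk(X^{[2]})\le AR(X^{[2]})\le\rk(X^{[2]})=3$. For $r=2$, take the Fibonacci subshift. It has $\delta=1$, so both ranks equal $2$ by Theorem \ref{theo:main} and \eqref{eq:chain}. This proves (1), and also (2) for $d=1$.

\subsubsection{The complexity bound is attained}
Let $d\ge2$. Let $G$ be the cycle on $\Z/d\Z$ with its loops, let each closed walk go once around the cycle, and take $F=\emptyset$. The resulting substitution is
\[
\sigma(a)=a\,U_a\,a^7\,U_a\,a^2,\quad\text{where }\ U_a=(a+1)^3(a+2)^3\cdots(a+d-1)^3 .
\]
It has constant length $q=6d+4$, and for $d=2$ it is \eqref{eq:four}. Put $X=X_\sigma$. Proposition \ref{prop:graph} gives $\rk(X)=2d$, so $\delta(X)\ge d$ by Theorem \ref{theo:main}. The words of length two correspond to the edges of $G$, whence $\Delta_X(1)=d$. It remains to prove that $\Delta_X(q^m)\le\Delta_X(q^{m-1})$ for all $m\ge1$.

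In $\sigma(y)$, $y\in X$, four equal consecutive letters occur only inside the central factor $a^7$ of a block. So there is a place $i$ such that the words $ca^4$ with $c\ne a$ start exactly at the positions of place $i$, and the words $a^4c$ exactly at those of place $i+4$. In a window of length $q$, the starting places of the factors of length $5$ miss only four consecutive residues modulo $q$. They cannot miss both $i$ and $i+4$. Therefore a word of length at least $q$ determines the places of its letters.

Let $w$ be right special of length $q^m$. The word $\sigma(a)$ is obtained by adding $a$ to each letter of $\sigma(0)$, so a letter and its place determine the block containing it. If $w$ ended before the end of a block, the next letter would be determined. So every occurrence of $w$ is a union of blocks, and $w=\sigma(w')$ for a unique $w'$ of length $q^{m-1}$. Since $\sigma(a)$ begins with $a$, the relation $wa\in\cL(X)$ implies $w'a\in\cL(X)$. The map $w\mapsto w'$ is injective, so $\Delta_X(q^m)\le\Delta_X(q^{m-1})$. \qed

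\section{The topological rank of a primitive substitution is computable}\label{sec:algo}

\begin{theo}\label{theo:algo}
There is an algorithm that, given a primitive substitution $\sigma$ with $X_\sigma$ infinite, computes $\crk(X_\sigma)$ and $\rk(X_\sigma)$.
\end{theo}

By Corollary \ref{cor:subst} and the remark following it, it is enough to compute the combinatorial rank. The difficulty is that we have no a priori bound on the lengths of the words in an optimal tiling. We show that a tiling exists as soon as a sufficiently long finite product occurs in the language, and that the existence of such a product is decidable. Bell and Shallit \cite{BS} followed this plan for tilings of automatic sequences by two words, and left open its extension to more words.

Fix a primitive substitution $\theta$ on an alphabet $\cC$ with $Y=X_\theta$ infinite. Replacing $\theta$ by a power, we assume that each $\theta(a)$ contains every letter at a place other than the first and the last. The sets $\cL_n(Y)$ are computable from $\theta$.

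We use two theorems of Moss\'e \cite{Mos1,Mos2}; see also \cite{BPR} for the second. First, there is $\kappa$ such that $u^\kappa\notin\cL(Y)$ for every non-empty word $u$. Second, $\theta$ is recognizable in $Y$. By compactness there is then an integer $R$ such that, if $(k,y)$ is a centered $\theta$-representation of $x$ with $y\in Y$, the word $x_{[-R,R]}$ determines $k$ and $y_0$. Whether a given $R$ has this property can be checked on the images of the words of $\cL_{2R+1}(Y)$, so such an $R$ can be computed.

\subsection{Occurrences of patterns}
A \emph{pattern} $\Pi$ is a word whose letters are \emph{variables} or \emph{constants}, the latter being elements of $\cC$. A \emph{solution} assigns to each variable $\xi$ of $\Pi$ a non-empty word $\varphi(\xi)\in\cC^*$ in such a way that the resulting word $\varphi(\Pi)$ lies in $\cL(Y)$. The next lemma and the method of its proof are due to Cassaigne \cite{Cas}. We include the argument in the form we need.

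\begin{lem}\label{lem:pattern}
Given $\theta$ and a pattern without constants, one can decide whether the pattern has a solution.
\end{lem}

\begin{proof}
Put $D=2(R+\|\theta\|)$. Every $u\in\cL(Y)$ with $|u|>D$ can be written
\begin{equation}\label{eq:desub}
u=p\,\theta(v)\,q,\qquad |v|\ge1,\quad|pq|\le D,
\end{equation}
so that in each occurrence of $u$ in $\theta(y)$, $y\in Y$, the displayed factor $\theta(v)$ is the image of an occurrence of $v$ in $y$. To see this, fix one occurrence, remove $R$ letters at each end of $u$, and keep the complete blocks in what remains.

Let $n_0$ be the length of the given pattern. The \emph{weight} of a pattern with $c$ occurrences of constants and $n$ occurrences of variables is $c+Dn$. Consider the finite set of patterns in the given variables with $n\le n_0$ and weight at most $\Omega=2Dn_0+4$. It contains the given pattern. Extend $\theta$ to patterns by fixing the variables, and draw an arrow $\Pi\to\Pi'$ between two elements of this set in the following cases.
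\begin{itemize}
\item[(a)] $\Pi'$ is obtained by replacing all the occurrences of one variable of $\Pi$ by a non-empty word of $\cC^*$ of length at most $D$.
\item[(b)] $\Pi'$ has the same variables as $\Pi$, and there are $p_\xi,q_\xi\in\cC^*$ with $|p_\xi q_\xi|\le D$ such that replacing each variable $\xi$ of $\Pi$ by $p_\xi\,\xi\,q_\xi$ gives a factor of $\theta(\Pi')$.
\end{itemize}
This graph is computable. If $\Pi\to\Pi'$ and $\Pi'$ has a solution $\varphi'$, then $\Pi$ has one too. This is clear in case (a), and in case (b) we take $\varphi(\xi)=p_\xi\theta(\varphi'(\xi))q_\xi$.

Conversely, let $\varphi$ be a solution of a vertex $\Pi$ having at least one variable. We find an arrow to a pattern that has a solution with a smaller value of $\sum_\xi|\varphi(\xi)|$. If $|\varphi(\xi)|\le D$ for some $\xi$, replace $\xi$ by $\varphi(\xi)$ as in (a). This does not increase the weight.

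Otherwise write each $\varphi(\xi)=p_\xi\theta(v_\xi)q_\xi$ as in \eqref{eq:desub}. Take an occurrence of $\varphi(\Pi)$ in some $\theta(y)$, $y\in Y$, and consider the factor of $y$ formed by the letters whose blocks meet it. Each occurrence of $\xi$ in $\Pi$ gives an occurrence of $v_\xi$ in this factor. Replacing these occurrences by the corresponding variables yields a pattern $\Pi'$ as in (b), with solution $\xi\mapsto v_\xi$. Blocks have length at least $2$, so $\Pi'$ has at most $(c+Dn)/2+2$ constants. Its weight is at most $\Omega/2+2+Dn_0=\Omega$, as required.

Thus a vertex has a solution if and only if some path leads from it to a pattern without variables that belongs to $\cL(Y)$. This is decidable.
\end{proof}

Applying the lemma to $\xi^2,\xi^3,\dots$ in turn, we can compute $\kappa$.

\subsection{From long products to tilings}
Fix $k\ge1$ and define the computable integers
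\[
N=1+k\kappa|\cC|^2,\qquad J=2^{|\cC|N^2},\qquad M=2\|\theta\|^{J+2}.
\]

\begin{lem}\label{lem:local}
Let $\cW$ be a set of at most $k$ non-empty words, of maximal length $L$. If $\cW^*\cap\cL(Y)$ contains a word of length at least $ML$, then $\cW$ tiles $Y$.
\end{lem}

\begin{proof}
Let $m\ge0$ be least with $\langle\theta^m\rangle\ge L$. Then $\|\theta^m\|\le\|\theta\|^2L$. This is clear for $m\le1$. For $m\ge2$ it follows from $\|\theta^{m-2}\|\le\langle\theta^{m-1}\rangle<L$.

Consider the labelled graph made of one directed cycle labelled $w$ for each $w\in\cW$, the cycles sharing only their initial vertex $o$. The labels of its paths are the factors of the words of $\cW^*$. Let $Q$ be the set of vertices $v$ for which there is $aa'\in\cL_2(Y)$ such that a path labelled $\theta^m(a)$ ends at $v$ and a path labelled $\theta^m(a')$ starts at $v$.

We first check that $|Q|\le N$. A vertex $v\ne o$ corresponds to a splitting $w=w'w''$ of a word of $\cW$ into non-empty words. If $v\in Q$, then $w'$ is a suffix of $\theta^m(a)$ and $w''$ is a prefix of $\theta^m(a')$. So $v$ gives an occurrence of $w$ in $\theta^m(aa')$ across the boundary of the two blocks. Two occurrences of $w$ are more than $|w|/\kappa$ apart, since otherwise $w$ would contain a $\kappa$-th power. Thus each choice of $w$ and $aa'$ accounts for at most $\kappa$ vertices.

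For $a\in\cC$, let $\rho(a)$ be the set of pairs $(v,v')\in Q\times Q$ joined by a path labelled $\theta^m(a)$. Extend $\rho$ to a morphism from $\cC^*$ to the monoid of binary relations on $Q$. There are at most $J$ morphisms between these two monoids, and $\rho\theta^j$ determines $\rho\theta^{j+1}$. Hence each term of the sequence $(\rho\theta^j)_{j\ge0}$ equals a term of index less than $J$.

The word given by the hypothesis has length at least $2\|\theta^{m+J}\|$, so it contains $\theta^{m+J}(c)$ for some letter $c$. There is therefore a path labelled $\theta^m(\theta^J(c))$. It passes through $Q$ at each boundary between two consecutive $\theta^m$-blocks. For $j<J$ and $a\in\cC$, the word $\theta^j(a)$ occurs in $\theta^J(c)$ with at least one letter on each side. So $\rho\theta^j(a)\ne\emptyset$ for all $j<J$, and hence for all $j\ge0$. It follows that every $\theta^{m+j}(a)$ labels a path. The same is then true of every word of $\cL(Y)$, so $\cW$ tiles $Y$.
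\end{proof}

The words of $\cW$ may have very different lengths. The next lemma replaces the condition on the length of a product by one on its number of terms.

\begin{lem}\label{lem:count}
We have $\crk(Y)\le k$ if and only if some pattern of length $M^k$, with at most $k$ variables and no constants, has a solution.
\end{lem}

\begin{proof}
If $k$ words tile $Y$, then $M^k$ consecutive words of a tiling give such a pattern and a solution.

Suppose that $\crk(Y)>k$. We show by induction on $j\le k$ that a product of words from a set of at most $j$ non-empty words, if it lies in $\cL(Y)$, has fewer than $M^j$ terms. This is trivial for $j=0$. For $j\ge1$, choose a longest word of the set. By Lemma \ref{lem:local} it appears at most $M-1$ times as a term. Deleting these terms leaves at most $M$ products over the other words, each in $\cL(Y)$. So there are at most $M-1+M(M^{j-1}-1)=M^j-1$ terms.
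\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:algo}]
For $k=1,2,\dots$, compute $M$ and apply Lemma \ref{lem:pattern} to the finitely many patterns of Lemma \ref{lem:count}. The first $k$ for which one of them has a solution is $\crk(Y)$, which is at most $|\cC|$. Doing this for $Y=X_\sigma$ gives $\crk(X_\sigma)$. Doing it for $Y=X_\sigma^{[2]}$ gives $\rk(X_\sigma)$, by Corollary \ref{cor:subst}.
\end{proof}

\section{Concluding remarks and questions}\label{sec:final}

Theorem \ref{theo:algo} does not extend to directive sequences given by a program, which are also mentioned in connection with \cite[Question 8.1]{DDMP}. Given a Turing machine, let $\tau_n$ be the substitution \eqref{eq:four} if the machine has not halted after $n$ steps, and the Fibonacci substitution otherwise. This sequence is primitive. Its subshift is infinite, because \eqref{eq:four} has constant length and is injective on letters, and so preserves aperiodicity. The rank is $4$ if the machine never halts. If it halts, then $b(\btau)=2$ and the rank is $2$.

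The alphabet rank requires tilings that are nested, and our method does not compute it. The following part of the question from \cite{DDMP} is therefore left open here.

\begin{ques}
Is the alphabet rank of a primitive substitution subshift computable?
\end{ques}

Theorem \ref{theo:sharp} shows that the constant $2$ is optimal in the bound by $\delta(X)$. It does not show this for the weaker bound by $\liminf_n p_X(n)/n$.

\begin{ques}
What is the largest topological rank of a minimal subshift with $\liminf_{n}p_X(n)/n\le C$?
\end{ques}

\end{document}
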